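\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath,mathtools}

\def\Z{{\mathbb Z}}
\def\1{{\mathbf 1}}
\def\ep{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Exact minimax analysis of the four experts problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The game of prediction with four experts and geometric stopping is solved for every stopping probability $\delta$. Exact solutions were known for two and three experts, while for four experts only the limit $\delta\to0$ had been solved. The value function, a minimax algorithm and a minimax adversary are given explicitly in terms of two real sequences. For $\delta\ge 1-\sqrt3/2$, these sequences are power series whose coefficients have a product form. For smaller $\delta$, the same series hold beyond an explicit index, and the earlier terms are given by a finite recursion. The adversary plays the first and last experts against the two middle ones, except at some states where at least three experts are tied. An exact formula follows for the difference between the minimax regret and the regret caused by the comb adversary of Gravin, Peres and Sivan. This difference is positive for every $\delta$, and its order as $\delta\to0$ is exactly $\delta^{7/8}$.
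\end{abstract}

\maketitle

\section{Introduction}

\emph{Prediction with expert advice} is a basic model of online learning. At each round a player follows one of $k$ experts, while an adversary decides which experts gain. The player tries to minimize the \emph{regret}, that is, the amount by which the best expert is ahead of the player at the end of the game. Multiplicative weights algorithms are asymptotically optimal when the horizon is known and both the horizon and $k$ are large, see \cite{CBL}. Exactly optimal strategies are known in very few cases. Cover \cite{Cover} solved the game with two experts in 1965. Gravin, Peres and Sivan \cite{GPS} asked for the precisely optimal algorithm, adversary and regret for a fixed number of experts. They found them for $k=3$, when the game stops at each round with an arbitrary probability $\delta$. For $k=4$, their computations showed that the optimal adversary depends on $\delta$, and on the values of the cumulative gains as well as on their order. They left this case open. They introduced the \emph{comb} adversary, which plays the experts of odd rank against those of even rank, proved that for $k=4$ it causes a regret equivalent to $\pi/(4\sqrt{2\delta})$ as $\delta\to0$, and conjectured that it is asymptotically optimal.

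Most later work concerns long games. Drenska and Kohn \cite{DK} proved that the rescaled value function converges to the solution of a nonlinear partial differential equation. Bayraktar, Ekren and Y.~Zhang \cite{BEZ} solved this equation for $k=4$, and so proved that the minimax regret is $\pi/(4\sqrt{2\delta})+o(\delta^{-1/2})$. Their paper and \cite{GPS} are the closest to the present one. For a fixed horizon, near-minimax strategies for three experts are given in \cite{ABG}, and the limiting equation for four experts is solved in \cite{BEXZ}. Non-asymptotic upper and lower bounds for any $k$ can be found in \cite{KKW}. After the numerical studies \cite{Chase,CDM}, the limiting equation for five experts was recently solved by Calder and Drenska \cite{CD5,CD5f} and by Bayraktar, Ekren and Kolliopoulos \cite{BEK}. For six or more experts, no fixed split of the ranks is optimal everywhere in this equation \cite{CD6}. To our knowledge, the discrete game itself has not been solved for any $k\ge4$.

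This paper solves the discrete game for $k=4$ and all $\delta\in(0,1)$. Theorem~\ref{main} gives the value at every state and optimal strategies for both sides. The formulas involve two sequences, which are explicit series except for their first $O(\delta^{-1/2}\log(1/\delta))$ terms. Each of these first terms is obtained from the following ones by solving $2\times2$ linear systems. For $\delta\ge1-\sqrt3/2\approx0.134$ the series suffice, and for $\delta=1/5$ they terminate, the minimax regret being $46/45$. Theorem~\ref{comb} then gives the exact amount by which the comb adversary falls short. In particular, the minimax regret is
\[
\frac{\pi}{4\sqrt{2\delta}}\Big(1-\frac{11}{12}\,\delta\Big)
\]
plus a positive term of order $\delta^{7/8}$ as $\delta\to0$. The game with a fixed horizon is not treated.

The states are grouped into levels, in such a way that optimal play can leave a level only upward, and only from two of its states. The equations inside a level are then solved by exponentials, and what remains is a recursion from high levels to low ones. A reduction of this kind is used by Dester, Fricker and Tibi \cite[Section~2.4]{DFT} for the balance equations of the shortest queue model. The resulting form of the value is a lattice analogue of the formula of \cite{BEZ}, for which playing ranks $1,4$ against ranks $2,3$ is known to be optimal (see \cite{CDM}). Hyperbolic interpolation between boundary values is also used in \cite{BEZ,CD5}. The main difficulty is to prove that no other move is better. Several moves are tied in the limit, so that the limiting equation does not tell them apart. They are compared here through exact identities, some of which come from the classical device of interchanging two consecutive moves. The proof does not use computer assistance.

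Section~\ref{sec2} constructs the value function and the strategies, and reduces their optimality to a family of inequalities. These are proved in Section~\ref{sec3}. The comparison with the comb adversary is made in Section~\ref{sec4}.

The model is that of \cite{GPS,BEZ}. The number of rounds equals $t\ge0$ with probability $\delta(1-\delta)^t$, independently of the play. At each round, knowing the past, the player chooses an expert $i\in\{1,2,3,4\}$ and the adversary simultaneously chooses a set $J\subset\{1,2,3,4\}$. Both may randomize. Each expert of $J$ gains $1$, and so does the player if $i\in J$. (Gains in $[0,1]$ lead to the same minimax regret \cite{GPS}.) The state $x\in\Z^4$ is the vector of cumulative gains of the experts. The payoff of the adversary is the expected final value of $\max_i x_i$ minus the expected gain of the player. The minimax regret $R(\delta)$ is the value of the game started at $x=0$. As in \cite{GPS}, a distribution of $J$ is called \emph{balanced} if all experts have the same probability of belonging to $J$.

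\section{The value of the game}\label{sec2}

Define $\theta>0$ by $\cosh\theta=1/(1-\delta)$, and set
\[
r=\exp(-\theta),\qquad \kappa=\cosh\theta,\qquad s=\sinh\theta,\qquad \ep=\kappa-1,
\]
\[
C_a=\cosh(a\theta),\qquad S_a=\sinh(a\theta),\qquad \rho_n=\frac{S_n}{S_{n+1}},\qquad M=\frac{(1-r)^3}{3r}=\frac23\,\ep(1-r).
\]
Note that $s^2=\ep(\kappa+1)$, that $M\le\frac23\ep s$, and that $\rho_n$ increases to $r$, with $\rho_1=1/(2\kappa)$.

\subsection{Levels and slacks.}
Experts are numbered by rank, so that $x_1\ge x_2\ge x_3\ge x_4$. Up to a common translation, a state is described by
\[
n=x_1+x_2-x_3-x_4,\qquad a=x_1-x_2,\qquad c=x_3-x_4 .
\]
We call $n$ the \emph{level}. The point $(a,c)$ lies in the triangle $\Delta_n=\{a,c\ge0,\ a+c\le n\}$, and $a+c=n$ means that $x_2=x_3$. The vertices $(0,n)$ and $(n,0)$ correspond to the two \emph{triple ties} of level $n$,
\[
T_n=(n,n,n,0)\qquad\text{and}\qquad L_n=(n,0,0,0).
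\]
Given two real sequences $(X_n)_{n\ge0}$ and $(Y_n)_{n\ge0}$ with $Y_0=0$, let $V$ be the symmetric function on $\Z^4$ such that
\begin{equation}\label{V}
V(x)=x_1+\frac{F_n(a,c)}{2s},\qquad F_n(a,c)=f_n(a)+Y_nC_c,\qquad f_n(a)=X_nC_a-S_a .
\end{equation}
Put $\lambda_n(a)=C_a-X_nS_a$, so that $f_n(a\pm1)=\kappa f_n(a)\mp s\lambda_n(a)$. The following affine functions of $(X_n,Y_n)$ are used throughout:
\begin{align*}
\tau_n&=F_n(0,n), & \eta_n&=Y_nS_n, & \psi_n&=X_n-Y_nC_n,\\
\ell_n&=F_n(n,0), & \lambda_n&=\lambda_n(n), & \xi_n&=f_n(n)-Y_n .
\end{align*}
They satisfy
\begin{equation}\label{basic}
S_n(1+\eta_n)=C_n\tau_n-\ell_n,\qquad S_n\lambda_n=\tau_n-C_n\ell_n,\qquad C_n\psi_n=\xi_n+S_n(1-\eta_n).
\end{equation}
The next lemma reduces inequalities on a triangle to inequalities at two vertices.

\begin{lemma}\label{maxp}
Let $n\ge1$, and let $\varphi(a,c)$ be a linear combination of $C_a,C_c,S_a,S_c$, in which $S_a$ and $S_c$ have coefficients $-u$ and $-v$. Then
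\begin{multline}\label{poisson}
\varphi(a,c)=\varphi(0,n)\frac{C_nC_c-C_a}{S_n^2}+\varphi(n,0)\frac{C_nC_a-C_c}{S_n^2}\\
+u\,\frac{C_{n-a}-C_c}{S_n}+v\,\frac{C_{n-c}-C_a}{S_n},
\end{multline}
and in particular
\begin{equation}\label{interp}
S_n\,\varphi(a,c)=S_c\,\varphi(0,n)+S_a\,\varphi(n,0)\qquad\text{if } a+c=n .
\end{equation}
If $u$, $v$, $\varphi(0,n)$ and $\varphi(n,0)$ are nonnegative, then $\varphi\ge0$ on $\Delta_n$.
\end{lemma}

\begin{proof}
The two sides of \eqref{poisson} differ by a combination of $C_a$ and $C_c$ that vanishes at both vertices, hence everywhere. The four fractions are nonnegative on $\Delta_n$.
\end{proof}

For $n\ge1$, define
\[
\sigma_n(a,c)=\beta_nC_c-\alpha_nC_a,\qquad\text{where}\quad \alpha_n=\frac{s\xi_n}{2S_n},\quad \beta_n=\frac{s\psi_n}{2S_n}.
\]
Checking the two vertices and using \eqref{interp}, one gets
\begin{equation}\label{sigma}
\sigma_n(a,c)=\tfrac s2\big(\lambda_n(a)-Y_nS_c\big)\qquad\text{if } a+c=n.
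\end{equation}
The player's weights $p=p(x)$ are uniform at level $0$, and are given at level $n\ge1$ by
\begin{equation}\label{player}
\begin{aligned}
p_1&=1-\frac{\lambda_n(a)}2-\frac{\sigma_n(a,c)}{2s}, &\qquad p_3&=\frac{\sigma_n(a,c)}{2s}+\frac{Y_nS_c}2,\\
p_2&=\frac{\lambda_n(a)}2-\frac{\sigma_n(a,c)}{2s}, & p_4&=\frac{\sigma_n(a,c)}{2s}-\frac{Y_nS_c}2 .
\end{aligned}
\end{equation}
Their sum is $1$, and tied experts have equal weights (use \eqref{sigma} when $x_2=x_3$). The \emph{slack} of the move $J$ at $x$ is
\[
D_J(x)=2s\Big(\kappa V(x)-\ep\max_ix_i-V(x+\1_J)+\sum_{i\in J}p_i\Big).
\]
We look for sequences such that all slacks are nonnegative and, at each state, the moves with zero slack support a balanced distribution.

By permuting tied experts, one can always assume that $x+\1_J$ is still nonincreasing. Let $(n',a',c')$ be its coordinates. The increments $n'-n$, $a'-a$ and $c'-c$ then depend only on $J$, and for $n\ge1$, \eqref{player} gives
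\[
2s\Big(\sum_{i\in J}p_i-\1_{\{1\in J\}}\Big)=-s\lambda_n(a)(a'-a)+sY_nS_c\,(c'-c)-\sigma_n(a,c)(n'-n).
\]
Therefore $D_J(x)$ is equal to
\begin{multline}\label{slack}
D_n^J(a,c)\stackrel{def}{=}(F_n-F_{n'})(a',c')+\ep f_n(a)\1_{\{a'=a\}}+\ep Y_nC_c\1_{\{c'=c\}}\\-(n'-n)\,\sigma_n(a,c).
\end{multline}
This formula is used to define $D^J_n(a,c)$ for all real $a,c$, and Lemma~\ref{maxp} applies to it. Sets are written as strings, such as $14$ for $\{1,4\}$. Observe that
\begin{equation}\label{zero}
D_n^{14}=D_n^{23}=D_n^{13}=D_n^{24}=0 .
\end{equation}
Denote by $e_n^T,m_n^T,g_n^T$ the values of $D_n^1,D_n^{12},D_n^{234}$ at $(0,n)$, and by $e_n^L,m_n^L,g_n^L$ their values at $(n,0)$. Explicitly,
\begin{equation}\label{emg}
\begin{aligned}
e_n^T&=\kappa\tau_n+\tfrac s2(\eta_n-3)-F_{n+1}(1,n), & e_n^L&=\kappa\ell_n-\tfrac{3s}2\lambda_n-\ell_{n+1},\\
m_n^T&=\kappa\tau_n+s(\eta_n-1)-F_{n+2}(0,n), & m_n^L&=\kappa\ell_n-s\lambda_n-F_{n+2}(n,0),\\
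g_n^T&=\kappa\tau_n-\tfrac s2(\eta_n-3)-F_{n-1}(-1,n),\ & g_n^L&=\kappa\ell_n+\tfrac{3s}2\lambda_n-\ell_{n-1}.
\end{aligned}
\end{equation}
The first two lines also make sense for $n=0$. There the two columns agree, and we write $e_0$ and $m_0$. The sequences will be determined by the equations
\begin{equation}\label{rec}
\min(e_n^T,m_n^T)=0\quad\text{and}\quad\min(e_n^L,m_n^L)=0,\qquad n\ge0 .
\end{equation}

\subsection{The two sequences.}
Given the levels $n+1$ and $n+2$, equations \eqref{rec} have a unique solution $(X_n,Y_n)$. Indeed for $n\ge1$, by \eqref{basic}, the first equation expresses $\tau_n$ as the maximum of two affine functions of $\ell_n$ with slopes in $(0,1)$, and the second one expresses $\ell_n$ in the same way in terms of $\tau_n$. The contraction principle applies, and $(\tau_n,\ell_n)$ determines $(X_n,Y_n)$. The solution is that of one of four $2\times2$ linear systems. For $n=0$, the equations read
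\begin{equation}\label{X0}
\kappa X_0=\max\big(\kappa X_1+Y_1+\tfrac s2,\ X_2+Y_2+s\big).
\end{equation}

At high levels the solution is explicit. Set $y_j=4(1-r^{2j})/(1-r^2)$, and define
\[
\gamma_1=\frac23,\qquad \gamma_{2j}=\frac{y_j-3}{y_j+1}\,\gamma_{2j-1},\qquad \gamma_{2j+1}=\frac{y_{j+1}-5}{y_{j+1}-1}\,\gamma_{2j}\qquad(j\ge1).
\]
Since $y_j\ge4$, we have $|\gamma_k|\le\gamma_2=2/15$ for $k\ge2$. Let $n_0=1$ if $r^2\le1/3$, that is, if $\delta\ge1-\sqrt3/2$. Otherwise let $n_0$ be the least integer such that $r^{2n_0}\le(1-r)^4/2$.

\begin{proposition}\label{series}
The sequences
\begin{equation}\label{XY}
X_n=1-\sum_{j\ge1}\gamma_{2j}\,r^{2jn},\qquad Y_n=\sum_{j\ge1}\gamma_{2j-1}\,r^{(2j-1)n}
\end{equation}
satisfy $e_n^T=e_n^L=0$, $m_n^T>0$ and $m_n^L>0$ for all $n\ge n_0$. If $r^2\le1/3$, then moreover $(\eta_n)_{n\ge1}$ is increasing.
\end{proposition}

\begin{proof}
Put $z=r^n$. We have
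\begin{align*}
e_n^T&=\kappa(X_n-X_{n+1})+(\kappa Y_n-Y_{n+1})C_n+\tfrac s2(Y_nS_n-1),\\
e_n^L&=(X_n-X_{n+1})C_{n+1}+\kappa Y_n-Y_{n+1}+\tfrac s2(X_nS_n-C_n).
\end{align*}
Thus $4e_n^T/s$ is an even series in $z$ and $4e_n^L/s$ is an odd one. Their first coefficients are $3\gamma_1-2=0$ and $4\gamma_1-5\gamma_2-2=0$. For $j\ge1$, the coefficients of $z^{2j}$ and $z^{2j+1}$ are respectively
\begin{gather*}
(y_{j+1}-1)\gamma_{2j+1}+(y_j-3)\gamma_{2j-1}-(y_j+y_{j+1}-4)\gamma_{2j},\\
(2y_{j+1}-4)\gamma_{2j+1}-(y_{j+1}+1)\gamma_{2j+2}-(y_{j+1}-5)\gamma_{2j},
\end{gather*}
and both vanish by definition of the $\gamma_k$. Next, with $t_k=\gamma_{k+1}/\gamma_k$ standing for $(y_j-3)/(y_j+1)\in(0,1)$ when $k=2j-1$, and with sums over odd $k\ge3$,
\begin{align*}
m_n^T&=M-z^2\Big(\frac{2(\kappa-r^4)}{15}-\frac{r-r^2}3\Big)+\sum_k\gamma_kz^{k-1}u_k,\\
\frac{m_n^L}z&=\frac{(1-r)^4(4+r)}{15r}-z^2\,\frac{r-r^4}{15}+\sum_k\gamma_kz^{k-1}v_k,
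\end{align*}
where
\begin{align*}
u_k&=z(C_{n+1}-r^{2k}C_n)-t_kz^2(\kappa-r^{2k+2}),\\
v_k&=\kappa-r^{2k}-t_kz(C_{n+1}-r^{2k+2}C_n).
\end{align*}
As $zC_{n+1}\le\kappa$, both $|u_k|$ and $|v_k|$ are at most $\kappa$. If $z^2\le(1-r)^4/2$, then using $1/r\ge\kappa$,
\[
m_n^T\ge\kappa\big(\tfrac13(1-r)^3-\tfrac25z^2\big)>0,\qquad m_n^L/z\ge\kappa\big(\tfrac4{15}(1-r)^4-\tfrac13z^2\big)>0 .
\]

Now let $r^2\le1/3$ and $n\ge1$, so that $z\le r$. Then $4\le y_j\le6$, whence $t_k\le3/7$, $u_k\ge0$, $v_k\ge0$ and $|\gamma_{2j+1}|\le\frac2{45}7^{1-j}$ for $j\ge1$. If $r\ge1/2$, all the $\gamma_k$ are nonnegative. Since $5(1-r)>2$ and $(1-r)^2>r^2/2$,
\[
15r\,m_n^T\ge5(1-r)\big((1-r)^2+r^4\big)-r^2-r^4>0,\qquad 15r\,m_n^L/z\ge4(1-r)^4-r^4>0.
\]
If $r<1/2$, then $\sum_k|\gamma_k|z^{k-1}\le z^2/21$, so that
\[
15r\,m_n^T\ge5(1-r)^3-\tfrac{19}{14}(r^2+r^4),\qquad 15r\,m_n^L/z\ge4(1-r)^4-r^4-\tfrac5{14}(r^2+r^4).
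\]
These two bounds decrease with $r$ and are positive at $r=1/2$. Finally, $\eta_n$ is the value at $u=z^2$ of $(1-u)(\frac13+\frac12\sum_{j\ge1}\gamma_{2j+1}u^j)$, whose derivative on $[0,\frac13]$ is at most $-\frac13+\frac1{45}\sum_{j\ge1} j7^{1-j}<0$.
\end{proof}

From now on, $(X_n,Y_n)$ is given by \eqref{XY} for $n\ge n_0$, and then by \eqref{rec} for $n=n_0-1,\dots,0$. Thus \eqref{rec} holds for all $n$. As $z=r^n\to0$, the series give
\begin{equation}\label{tail}
\begin{gathered}
X_n=1-\tfrac2{15}z^2+O(z^4),\qquad \eta_n=\tfrac13-\big(\tfrac13-\tfrac{\gamma_3}2\big)z^2+O(z^4),\\
\xi_n=\tfrac4{15}z+O(z^3),\qquad \ell_n=\tfrac85z-\frac{12\gamma_2}{y_2^2-1}\,z^3+O(z^5),\\
m_n^T\to M,\qquad S_{n+1}m_n^L\to\frac{(1-r)^4(4+r)}{30r^2}<\ep s^2 .
\end{gathered}
\end{equation}

\subsection{Optimal strategies.}
The following proposition is proved in Section~\ref{sec3}.

\begin{proposition}\label{verif}
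The function $V(x)-\max_ix_i$ is bounded. At every state, $p_1\ge p_2\ge p_3\ge p_4\ge0$, and $D_J(x)\ge0$ for all $J$.
\end{proposition}

\begin{theorem}\label{main}
Let $0<\delta<1$.

(i) The value of the game started at $x$ is the function $V(x)$ of \eqref{V}. In particular,
\[
R(\delta)=\frac1{2\kappa s}\max\Big(\kappa X_1+Y_1+\frac s2,\ X_2+Y_2+s\Big).
\]

(ii) It is minimax optimal for the player to follow the expert of rank $i$ with the probability $p_i$ of \eqref{player}, and a uniformly chosen expert when all four are tied.

(iii) It is minimax optimal for the adversary to choose the set of ranks $\{1,4\}$ or $\{2,3\}$ with probability $1/2$ each, with the following exceptions:
\begin{itemize}
\item at $T_n$, if $n\ge1$ and $m_n^T>0$, choose $\{1\}$, $\{2\}$ or $\{3,4\}$ with probability $1/3$ each;
\item at $L_n$, if $n\ge1$ and $m_n^L>0$, choose $\{1\}$ with probability $2/5$, and $\{2,3\}$, $\{2,4\}$ or $\{3,4\}$ with probability $1/5$ each;
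\item at level $0$, if $m_0>0$, choose a single expert uniformly.
\end{itemize}
The first two exceptions occur for all $n\ge n_0$.
\end{theorem}

\begin{proof}
The distributions in (iii) are balanced. We check that their moves have zero slack. At a state with no three experts tied, a permutation of tied experts turns $14$ and $23$ into moves listed in \eqref{zero} that preserve the order. At $T_n$, the moves $14$ and $34$ have slack $0$, the move $23$ has slack $m_n^T$, and the moves $1$ and $2$ have slack $e_n^T$. At $L_n$, the moves $23$, $24$ and $34$ have slack $0$, the move $14$ has slack $m_n^L$, and the move $1$ has slack $e_n^L$. At level $0$, singletons have slack $e_0$ and pairs have slack $m_0$. The claim then follows from \eqref{rec}.

Let the play go on forever. Denote by $x(t)$ the state and by $\Gamma_t$ the gain of the player after $t$ rounds, and set
\[
Z_t=\sum_{u<t}\delta(1-\delta)^u\big(\max_ix_i(u)-\Gamma_u\big)+(1-\delta)^t\big(V(x(t))-\Gamma_t\big).
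\]
Then $Z_0=V(x(0))$, and the expectation of $Z_t$ converges to the payoff. If the player uses $p$, the conditional expectation of $Z_{t+1}-Z_t$ is $-(1-\delta)^{t+1}/(2s)$ times the expected slack. By Proposition~\ref{verif}, the payoff is then at most $V(x(0))$ against any adversary. If the adversary plays (iii), the expected gain of the player at each round does not depend on the player's choice. The same formula therefore holds for any player, and the payoff equals $V(x(0))$.
\end{proof}

\begin{remark}
For $\delta=1/5$, one has $r=1/2$ and $y_2=5$. Hence $X_n=1-\frac2{15}4^{-n}$ and $Y_n=\frac23 2^{-n}$ for $n\ge1$, and $R(1/5)=46/45$.
\end{remark}

\section{The inequalities}\label{sec3}

This section proves Proposition~\ref{verif}. The algebraic identities below are affine in the $X_j$ and $Y_j$ of at most four consecutive levels. Each can be checked from \eqref{slack} and \eqref{emg} by comparing coefficients, using the addition formulas for $\cosh$ and $\sinh$. We begin with two of them, obtained by eliminating $Y_n$ between $e_n^T$ and $e_n^L$, and $X_n$ between $m_n^T$ and $m_n^L$:
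\begin{align}
S_nS_{n+1}(X_{n+1}-X_n)&=\tfrac s2S_n\xi_n+e_n^T-C_ne_n^L,\label{dX}\\
S_{n+2}\,\eta_n&=S_n(sX_{n+2}+S_{n+1}Y_{n+2}+\ep)+C_{n+1}m_n^T-\kappa m_n^L.\label{eta}
\end{align}

\subsection{Bounds at one level.}

\begin{lemma}\label{one}
For all $n\ge1$,
\begin{equation}\label{poly}
X_n\le1,\qquad \eta_n\le\tfrac13,\qquad \xi_n\ge\tfrac12r^{2n}S_n,
\end{equation}
and $Y_nC_n\ge\frac13$.
\end{lemma}

\begin{proof}
By \eqref{tail}, inequalities \eqref{poly} hold for large $n$. Assume that they hold at levels $n+1$ and $n+2$, and put $z=r^n$. Note that $X_j\le1$ implies $\lambda_j\ge r^j$. We first show that \eqref{poly} holds at level $n$ for two auxiliary choices of $(X_n,Y_n)$.

For the solution of $m_n^T=m_n^L=0$, one has
\[
X_{n+2}-X_n=\frac{s\xi_{n+2}+\ep\lambda_{n+2}}{S_{n+2}}=\frac{s\xi_n-\ep\lambda_n}{S_n}.
\]
So $X_n\le1$. Since $r^j/S_j\ge2r^{2j}$,
\[
s\xi_n/S_n\ge\tfrac s2r^4z^2+2\ep(1+r^4)z^2\ge\tfrac s2z^2,
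\]
the last step being the inequality $4\tanh(\theta/2)\ge\tanh2\theta$. Moreover \eqref{eta} gives $\eta_n\le r^2(s+\ep+r/3)=\frac13\big(1-(1-r)^3\big)$.

For the solution of $e_n^T=e_n^L=0$, one has
\begin{gather*}
X_{n+1}-X_n=\frac{s\xi_n}{2S_{n+1}},\qquad \frac{S_{n+2}}{S_{n+1}}\,\xi_n=\xi_{n+1}+\frac s2\lambda_n,\\
\big(\kappa S_{n+1}+\tfrac s2C_{n+1}\big)Y_n=\eta_{n+1}+\tfrac s2(\kappa X_n+s).
\end{gather*}
The first relation gives $\lambda_n\ge z+\frac s2\rho_n\xi_n$. Inserting this in the second one yields $(S_{n+2}-s^2S_n/4)\,\xi_n>0$. Hence $\xi_n>0$, $X_n\le1$ and $\lambda_n\ge z$. As $s\ge(1-r^2)zS_{n+1}$, the second relation now gives
\[
\xi_n\ge\tfrac12\rho_{n+1}\big(r^2z^2S_{n+1}+sz\big)\ge\tfrac12z^2\rho_{n+1}S_{n+1}\ge\tfrac12z^2S_n .
\]
The right-hand side of the third relation is at most $\frac13+\frac s{2r}=(\kappa+\frac s2)/(3r)$, while $C_{n+1}\ge S_{n+1}\ge S_n/r$. So $\eta_n\le\frac13$.

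We return to the true $(X_n,Y_n)$. As functions of $(X_n,Y_n)$, both pairs $(e_n^T,e_n^L)$ and $(m_n^T,m_n^L)$ have a linear part $(\kappa X_n+uY_n,\ vX_n+\kappa Y_n)$ with $u,v>\kappa$. By \eqref{rec}, one of the two pairs has a zero second component and a nonnegative first one. Inverting the linear part shows that $X_n$ is at most its value in the corresponding auxiliary solution, so $X_n\le1$. Likewise, one of the pairs has a zero first component and a nonnegative second one. Then $X_n$ is at least, and $Y_n$ is at most, its value in the corresponding auxiliary solution. This gives the bounds on $\eta_n$ and $\xi_n$, and \eqref{poly} follows by downward induction.

Finally, set $U_n=\kappa X_n+C_{n-1}Y_n$. Then $e_n^T=U_n-U_{n+1}+\frac s2(3\eta_n-1)$, so $U_n$ decreases to its limit $\kappa+r/3$. Using $e_n^T\ge0$ again,
\[
\kappa X_n+\big(\kappa C_n+\tfrac s2S_n\big)Y_n=U_n+\tfrac{3s}2\eta_n\ge\kappa+\tfrac r3+\tfrac s2=\kappa+\tfrac13\big(\kappa+\tfrac s2\big).
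\]
Since $X_n\le1$, this implies $Y_nC_n\ge\frac13$.
\end{proof}

It follows from Lemma~\ref{one} and \eqref{basic} that $X_n,Y_n,\lambda_n,\alpha_n,\beta_n$ are positive for $n\ge1$, and that
\begin{equation}\label{cons}
\psi_n\ge(1-\eta_n)\tanh n\theta,\qquad \tfrac13-\eta_n\le\tfrac23r^{2n},\qquad 1-X_n\le\frac{r^n}{C_n}-\frac1{3C_n^2}\le\tfrac34r^{2n}.
\end{equation}
Also $\lambda_n(a)>0$ for $a\ge0$, so that $f_n$ decreases on $[0,n]$ from $X_n$ to $\xi_n+Y_n>0$.

\subsection{Relations between slacks.}
The difference between the slacks of two moves that lead to the same state does not involve the value at that state. This is the source of the next identities. To begin with,
\begin{equation}\label{eg}
e_n^T+g_{n+1}^T=\tfrac s2(\eta_{n+1}-\eta_n).
\end{equation}
For $n\ge1$, set $q_n=D_n^{124}(0,n)$. Then
\begin{equation}\label{q}
q_n=g_n^T+m_{n-1}^T=D_n^2(1,n-1)+\Lambda_n,
\end{equation}
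where
\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda_n&=\ep(X_n-Y_nC_{n-1})-\ep\alpha_n-\beta_n(C_n-C_{n-1})\\
&=\tfrac\ep2\big(s-\ep X_n+Y_n(C_n-C_{n-1})\big)\ \ge\ \tfrac\ep2(1-r)=\tfrac34M .
\end{aligned}
\end{equation}

\begin{lemma}\label{up}
For $n\ge1$, the functions $D_n^1$ and $D_n^2$ are nonnegative on $\Delta_n$, and
\begin{equation}\label{q1}
q_n\ge\Lambda_n+s^3\xi_n/S_{n+1}.
\end{equation}
If $r^2\ge1/3$, then
\begin{equation}\label{q2}
q_n\ge M+\tfrac12\ep s\,r^{2n}\rho_n .
\end{equation}
\end{lemma}

\begin{proof}
We have $D_n^2(a,c)=D_n^1(-a,c)=D_n^1(a,c)+2s(X_{n+1}-X_n)S_a$. By \eqref{dX},
\[
S_{n+1}D_n^2(n,0)=S_{n-1}e_n^L+2se_n^T+s^2S_n\xi_n\ge s^2S_n\xi_n .
\]
So both functions are nonnegative at the two vertices. They have no term in $S_c$, and differ only by the sign of their term in $S_a$. Lemma~\ref{maxp} applies to the smaller one, which proves the first claim. Then \eqref{q1} follows from \eqref{q} and \eqref{interp}.

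Put $z=r^n$. From $Y_nC_n\ge\frac13$ and $C_{n-1}=rC_n+sz$, we get
\[
\Lambda_n\ge M-\frac{\ep s z^2}{3(1+z^2)}\ge M-\frac{\ep sz^2\rho_n}{3r},
\]
because $\rho_n=r(1-z^2)/(1-r^2z^2)\ge r/(1+z^2)$. Hence $q_n-M\ge\ep sz^2\rho_n\big(\frac{\kappa+1}2-\frac1{3r}\big)$. If $r^2\ge1/3$, then $\kappa r\ge2/3$, and \eqref{q2} follows.
\end{proof}

The move $1$ from $T_n$ and the move $234$ from the point $(2,n)$ of level $N=n+2$ lead to the same state. For $n\ge0$, this gives
\[
e_n^T-m_n^T-D_N^{234}(2,n)=\kappa s^2X_N-s^3-\ep(X_N+C_nY_N)-\tfrac s2(\eta_n-S_nY_N).
\]
Eliminate $\eta_n$ by \eqref{eta}, and set
\[
\nu_N=\frac{r^N}{S_N},\qquad \omega=\frac{3+r^2}4,\qquad \omega_n=1-\frac{sC_{n+1}}{2S_N}=\omega-\frac{\kappa s\nu_N}2\in\big[\tfrac34,1\big).
\]
The identity becomes
\begin{equation}\label{Tstar}
\omega_nm_n^T+\Big(D_N^{234}(2,n)+\frac{\kappa s\,m_n^L}{2S_N}+\frac{\kappa s^3\xi_N}{S_N}\Big)=e_n^T+\omega M-\Theta_N\qquad(N=n+2),
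\end{equation}
where
\begin{multline*}
\Theta_N=\frac{\ep s}2\Big(r^2\big(\tfrac13-\eta_N\big)+(1+\eta_N)S_2\nu_N\Big)\\
+\ep^2\Big(\frac{C_2}2\big(\tfrac23-\psi_N\big)+\kappa(1-X_N)+\kappa s\big(\tfrac13-\eta_N\big)\Big).
\end{multline*}

\begin{lemma}\label{theta}
For $N\ge2$, $\Theta_N\ge\ep\kappa s^2\nu_N$. If $r^2\ge1/3$ and $N\ge4$, then
\[
\Theta_N\le\ep s\,r^{2N-4}\Big(\frac38+\frac{r^2}3\Big).
\]
\end{lemma}

\begin{proof}
We have $\frac23-\psi_N=(1-X_N)+(Y_NC_N-\frac13)$. So all terms of $\Theta_N$ are nonnegative by Lemma~\ref{one}, and the lower bound follows.

Let $z=r^N$. By \eqref{cons} and $Y_NC_N-\frac13\le\nu_N/3$,
\[
\frac{\Theta_N}{\ep s}\le\frac{r^2z^2}3+\frac43\kappa s\nu_N+\frac\ep s\Big(\big(\tfrac38C_2+\tfrac34\kappa+\tfrac23\kappa s\big)z^2+\frac{C_2\nu_N}6\Big).
\]
For $r^2\ge1/3$, one has $\kappa^2\le\frac43$, $C_2\le\frac53$ and $\kappa s\le\frac23$. Since $\ep/s=s/(\kappa+1)=(1-r)/(1+r)$, the right-hand side is at most
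\[
\frac32\kappa s\nu_N+\Big(\frac{r^2}3+2\,\frac{1-r}{1+r}\Big)z^2 .
\]
From $S_N\ge r^{4-N}S_4\ge2r^{4-N}S_2$, we get $\kappa s\nu_N\le r^{2N-4}/4$. The coefficient of $z^2$ is at most $1/(3r^2)$, because $6r^2\le(1+r)^2(1+r^2)$.
\end{proof}

Set $h_n=D_{n+2}^{34}(n,0)$. For $n\ge0$, the slack of the move $34$ satisfies
\begin{equation}\label{h}
\begin{aligned}
S_{n+2}\,h_n&=2\ep s^2-S_{n+1}m_n^L-s\,m_n^T,\\
S_{n+2}\,D_{n+2}^{34}(0,n)&=2\ep sS_{n+1}-S_{n+1}m_n^T-s\,m_n^L .
\end{aligned}
\end{equation}
The last relations come from interchanging two moves at $L_n$.

\begin{lemma}\label{commute}
Let $\bar e_n,\bar m_n,\bar g_n$ be the values of $D_n^1,D_n^{12},D_n^{234}$ at $(n-1,1)$. By \eqref{interp}, $\bar e_n=\rho_{n-1}e_n^L+se_n^T/S_n$, and similarly for $\bar m_n$ and $\bar g_n$. Then
\begin{align}
2\kappa e_n^L-\bar e_n-D_{n+2}^1(n,0)-\tfrac12h_n&=\tfrac52\kappa m_n^L-m_{n+1}^L-\bar m_n &&(n\ge1),\label{L1}\\
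\tfrac52\kappa g_n^L-g_{n+1}^L-\tfrac32\bar g_n&=-\tfrac12\kappa e_n^L-e_{n-1}^L+\tfrac32\bar e_n &&(n\ge2),\label{L2}\\
2\kappa g_n^L-\bar g_n-D_{n+2}^{234}(n,0)+\tfrac12h_n&=-\tfrac12\kappa m_n^L-m_{n-1}^L+\bar m_n &&(n\ge2).\label{L3}
\end{align}
\end{lemma}

\begin{proof}
In this proof the sequences $(X_j)$ and $(Y_j)$ are arbitrary, and coordinates are not reordered. For a function $u$ on $\Z^4$, let $P_Ju(x)$ be the average of $u(x+\1_{J'})$ over the images $J'$ of $J$ under the permutations of $\{2,3,4\}$. Let $\bar D_J$ be the corresponding average of the slacks. The operators
\[
\mathcal E=\tfrac52\kappa-P_1-\tfrac32P_{23},\qquad \mathcal M=2\kappa-P_{12}-P_{23},\qquad \mathcal G=-\tfrac12\kappa-P_{234}+\tfrac32P_{23}
\]
are combinations of translations, so they commute. Take $u(x)=2s(V(x)-x_1)$. Wherever $x_1=\max_ix_i$,
\[
\mathcal Eu=\bar D_1+\tfrac32\bar D_{23},\qquad \mathcal Mu=\bar D_{12}+\bar D_{23},\qquad \mathcal Gu=\bar D_{234}-\tfrac32\bar D_{23},
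\]
since the player's weights cancel. Thus $(\mathcal Eu,\mathcal Mu,\mathcal Gu)$ equals $(e_j^L,m_j^L,g_j^L)$ at $L_j$ for $j\ge1$. For $n\ge2$, by \eqref{zero}, it equals $(\bar e_n,\frac23\bar m_n,\bar g_n)$ at $(n,1,1,0)$, while at $(n+1,1,0,0)$,
\[
\mathcal Eu=D_{n+2}^1(n,0)+\tfrac12h_n\qquad\text{and}\qquad\mathcal Gu=D_{n+2}^{234}(n,0)-\tfrac12h_n .
\]
For $n\ge2$, the three identities are therefore $\mathcal{ME}u=\mathcal{EM}u$, $\mathcal{EG}u=\mathcal{GE}u$ and $\mathcal{MG}u=\mathcal{GM}u$ at $L_n$. Both sides of \eqref{L1} are affine in the six variables of levels $n$, $n+1$ and $n+2$, with coefficients that are rational functions of $r^n$. So \eqref{L1} also holds for $n=1$.
\end{proof}

\subsection{The triple ties.}
Set $d_n=M-m_n^T$.

\begin{proposition}\label{ties}
For all $n\ge0$,
\begin{equation}\label{four}
d_n\ge0,\qquad S_{n+1}m_n^L\le\ep s^2,\qquad g_{n+1}^T\ge0,\qquad g_{n+1}^L\ge0 .
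\end{equation}
\end{proposition}

\begin{proof}
We use downward induction. For large $n$, the last three inequalities follow from \eqref{tail}, from \eqref{eg}, and from $g_n^L=g_n^L+e_n^L=2\kappa\ell_n-\ell_{n-1}-\ell_{n+1}$. The first one then follows from Step~1 below, which uses only $g_{n+2}^T\ge0$ and $g_{n+2}^L\ge0$. Now assume that \eqref{four} holds for all indices larger than $n$. In Steps 2 to 4 we assume $n\ge1$.

\smallskip
\emph{Step 1: $d_n\ge0$.} This is clear if $m_n^T=0$. Otherwise $e_n^T=0$. By Lemma~\ref{theta}, $\Theta_{n+2}\ge(\omega-\omega_n)M$. By \eqref{interp},
\begin{equation}\label{G2}
D_{n+2}^{234}(2,n)=\big(S_ng_{n+2}^T+S_2g_{n+2}^L\big)/S_{n+2}.
\end{equation}
So \eqref{Tstar} and Lemma~\ref{one} give
\begin{equation}\label{d}
\omega_nd_n\ge\frac{S_n}{S_{n+2}}\,g_{n+2}^T+\frac{\kappa s^3}2r^{2n+4}>0\qquad\text{if } e_n^T=0.
\end{equation}

\emph{Step 2: the bound on $m_n^L$.} We may assume that $e_n^L=0$. By Lemma~\ref{up}, the left-hand side of \eqref{L1} is then at most $-h_n/2$. Use \eqref{h}, the bounds $m_n^T\le M$ and $S_{n+2}m_{n+1}^L\le\ep s^2$, and the relation $2\kappa-\rho_{n-1}=1/\rho_n$. This yields
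\[
\Big(\frac2{\rho_n}+\kappa-\rho_{n+1}\Big)S_{n+1}m_n^L\le sM\Big(\frac2{\rho_n}+\rho_{n+1}\Big)\le\frac{3sM}{\rho_n}\le\frac{2\ep s^2}{\rho_n},
\]
hence $S_{n+1}m_n^L\le\ep s^2$.

\smallskip
\emph{Step 3: $g_{n+1}^T\ge0$.} If $r^2\le1/3$, this follows from \eqref{eg} and Proposition~\ref{series}. If $r^2>1/3$, then by \eqref{q} and \eqref{q2}, for all $j\ge0$,
\begin{equation}\label{gd}
g_{j+1}^T\ge d_j+\tfrac12\ep s\,r^{2j+2}\rho_{j+1}.
\end{equation}

\emph{Step 4: $g_N^L\ge0$, where $N=n+1\ge2$.} If $e_{N-1}^L=0$, then \eqref{L2} reads
\[
(5\kappa-3\rho_{N-1})\,g_N^L=2g_{N+1}^L+\frac{3s}{S_N}\big(g_N^T+e_N^T\big)+(3\rho_{N-1}-\kappa)\,e_N^L .
\]
The last term vanishes if $r^2\le1/3$. Otherwise $\kappa^2\le4/3$, and it is nonnegative because $\rho_{N-1}\ge1/(2\kappa)$. So $g_N^L\ge0$.

Suppose now that $e_{N-1}^L>0$. Then $m_{N-1}^L=0$, and $r^2>1/3$ by Proposition~\ref{series}. Put $A=S_{N+2}/S_N$. By \eqref{L3} and \eqref{h},
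\begin{equation}\label{Q}
\frac{AS_{N+1}}s\,g_N^L=Ag_N^T+\big(A+\tfrac12\big)m_N^T-\ep s+B,
\end{equation}
where
\[
B=\frac{S_{N+2}}s\Big(D_{N+2}^{234}(N,0)+\big(\rho_{N-1}+\tfrac12\rho_{N+1}-\tfrac12\kappa\big)m_N^L\Big).
\]
We bound the terms of \eqref{Q} in turn. First,
\begin{equation}\label{b1}
A+\frac12\ge\frac1r+\frac12\ge\frac{3(1+r)}{4r}=\frac{\ep s}M .
\end{equation}

Next, $Ad_{N-1}\ge\frac45d_N$. This is clear if $m_{N-1}^T=0$. Otherwise put $u=s/S_{N+1}\le\frac13$. Then $\omega_{N-1}\le1-u/2$ and $AS_{N-1}/S_{N+1}=1-uS_2/S_N\ge1-u$. By \eqref{d} and \eqref{gd}, $Ad_{N-1}\ge d_N(1-u)/(1-u/2)\ge\frac45d_N$. Using \eqref{gd} once more, with $A\rho_N=1/\rho_{N+1}\ge1/r$, we obtain
\begin{equation}\label{b2}
Ag_N^T\ge\tfrac45d_N+\tfrac12\ep s\,r^{2N-1}.
\end{equation}

To bound $B$, define $w$ by $w\omega+\frac45=\ep s/M$, that is,
\[
w=\frac{15-r}{5r(3+r^2)} .
\]
Then $w\kappa r\le1$. Indeed this amounts to $11r^3-15r^2+31r-15\ge0$, and this polynomial is increasing, with value $104/\sqrt{27}-20>0$ at $r=1/\sqrt3$. In particular $w\le3/2$. Apply \eqref{poisson} on $\Delta_{N+1}$ to the function $D_{N+2}^{234}(a+1,c)$, for which $u=s\alpha_{N+2}$ and $v=0$, at the point $(N-1,0)$. Its value at $(N+1,0)$ is $g_{N+2}^L$, and its value at $(0,N+1)$ is at least $\rho_{N+1}g_{N+2}^T$. Using $S_{N+2}\ge4s$, $\rho_j\ge1/(2\kappa)$ for $j\ge1$, and $\kappa^2\le4/3$, we get
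\[
B\ge\frac34\,g_{N+2}^L+2\rho_N\,g_{N+2}^T+\frac{s^3\xi_{N+2}}{S_{N+1}}+\frac{m_N^L}{3\kappa}.
\]
Since $w\kappa\rho_{N+1}\le1$ and $w\le3/2$, the four coefficients satisfy
\[
\frac34\ge\frac{2s}{S_{N+1}}\ge\frac{wS_2}{S_{N+2}},\qquad 2\rho_N\ge\frac{wS_N}{S_{N+2}},\qquad \frac1{S_{N+1}}\ge\frac{w\kappa}{S_{N+2}},\qquad \frac1{3\kappa}\ge\frac{w\kappa s}{2S_{N+2}} .
\]
In view of \eqref{G2}, $B$ is thus at least $w$ times the term in parentheses in \eqref{Tstar}, written for the levels $N$ and $N+2$. Therefore
\begin{equation}\label{b3}
B\ge w\omega\,d_N-w\,\Theta_{N+2}.
\end{equation}
Insert \eqref{b1}, \eqref{b2} and \eqref{b3} in \eqref{Q}. As $d_N+m_N^T=M$, the term $-\ep s$ cancels, and Lemma~\ref{theta} gives
\[
\frac{AS_{N+1}}s\,g_N^L\ge\tfrac12\ep s\,r^{2N-1}-w\,\Theta_{N+2}\ge\ep s\,r^{2N-1}\Big(\frac12-\frac{(15-r)(9+8r^2)}{120(3+r^2)}\Big).
\]
The last factor has the sign of $45+9r+8r^3-60r^2$, which is positive since $9r+8r^3\ge16r^2$.

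\smallskip
\emph{Step 5: the case $n=0$.} Step~1 gives $m_0\le M\le\ep s$, hence the first two inequalities. Moreover,
\[
\kappa g_1^L=g_1^T-\tfrac12s^2\xi_1=s^2\big(Y_1-\tfrac12f_1(1)\big)-e_0 ,
\]
so it is enough to prove that $g_1^L\ge0$. If $e_0=0$ and $r^2\le1/3$, this holds because $Y_1\ge1/(3\kappa)\ge r/2\ge f_1(1)/2$. For the other cases, \eqref{q} and \eqref{q1} give
\[
\kappa g_1^L\ge\Lambda_1-m_0-\frac{\ep s^2\xi_1}{2\kappa},\qquad\text{with}\quad \xi_1\le r-\frac1{3\kappa}\le\frac{2r}3 .
\]
If $m_0=0$, this is nonnegative by \eqref{Lambda}, since $s\le\kappa$ and $sr\le1-r$. Finally let $e_0=0$ and $r^2>1/3$. For $n=0$, the total coefficient of $m_0$ in \eqref{Tstar} is $1$. So by Lemma~\ref{theta} and \eqref{Lambda},
\[
m_0\le\omega M-\tfrac12\ep sr^2\le\tfrac34M-\tfrac13\ep sr^2\le\Lambda_1-\tfrac13\ep sr^2 .
\]
As $s/\kappa\le1/2$ and $r>1/2$, we get $\kappa g_1^L\ge\ep s(r^2/3-r/6)>0$.
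\end{proof}

\subsection{The other states.}

\begin{proof}[Proof of Proposition~\ref{verif}]
For $n\ge1$, we have $0\le F_n\le1+\frac13\coth\theta$ on $\Delta_n$, which gives boundedness. At level $0$, the slacks of the sets of size $1$, $2$ and $3$ are $e_0$, $m_0$ and $e_0+\ep(X_1-Y_1)$, and the two remaining slacks equal $\ep X_0$. All are nonnegative, by \eqref{rec}, \eqref{X0} and $\psi_1\ge0$. From now on $n\ge1$.

\smallskip
\emph{The weights.} Clearly $p_3\ge p_4$. The function $\lambda_n(a)$ has derivative $-\theta f_n(a)\le0$ on $[0,n]$, so $p_1-p_2=1-\lambda_n(a)\ge0$. Lemma~\ref{maxp} applies to $p_2-p_3$, which vanishes at both vertices, and to $p_4$, whose values there are $(1-3\eta_n)/4$ and $\lambda_n/4$.

\smallskip
It remains to prove that $D_n^J(a,c)\ge0$ whenever $(a,c)\in\Delta_n$ and $(a',c')\in\Delta_{n'}$.

\smallskip
\emph{Moves with $n'=n$.} These are the four moves in \eqref{zero}, together with $\emptyset$ and $1234$, whose slack is $\ep F_n(a,c)\ge0$.

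\smallskip
\emph{Moves with $n'=n\pm2$.} In $D_n^{12}$ and $D_n^{34}$, the coefficients of $S_a$ and $S_c$ are $-\ep$ and $0$. By Lemma~\ref{maxp} and \eqref{rec}, $D_n^{12}\ge0$ on $\Delta_n$. By \eqref{h} and \eqref{four}, $D_n^{34}$ is nonnegative at the two vertices of $\Delta_{n-2}$, hence on $\Delta_{n-2}$. (Here and below, the triangle $\Delta_0$ is a single point and the lemma is not needed for it.)

\smallskip
\emph{Moves with $n'=n-1$.} We express the slacks in terms of the arrival point, now denoted $(a,c)\in\Delta_{n-1}$. Let
\[
\Phi(a,c)=D_n^{234}(a+1,c)\qquad\text{and}\qquad\Psi(a,c)=D_n^3(a,c-1).
\]
The moves $134$ and $4$ with the same arrival point have slacks $\Phi+2s\alpha_nS_a$ and $\Psi+2s\beta_nS_c$, so it suffices to consider $\Phi$ and $\Psi$. In $\Phi$, the coefficients of $S_a$ and $S_c$ are $-s\alpha_n$ and $0$. Its values at the vertices of $\Delta_{n-1}$ are $g_n^L$ and $(S_{n-1}g_n^T+sg_n^L)/S_n$. So $\Phi\ge0$. In $\Psi$, the coefficients are $-\ep$ and $-s\beta_n$, and
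\[
\Psi-\Phi=\ep\big(f_n(a)-Y_nC_c\big)+\alpha_n(C_{a+1}-C_a)-\beta_n(C_c-C_{c-1}).
\]
This is at least $\ep\xi_n$ at $(n-1,0)$, and at least $\Lambda_n$ at $(0,n-1)$, by \eqref{Lambda}. So $\Psi\ge0$.

\smallskip
\emph{Moves with $n'=n+1$.} The moves $1$ and $2$ are covered by Lemma~\ref{up}. The functions $D_n^{123}$ and $D_n^{124}$ have coefficient $-\ep$ on $S_a$, and differ only by the sign of their term in $S_c$. As in Lemma~\ref{up}, it suffices to check them at the vertices. We already know that $D_n^{124}(0,n)=q_n\ge0$. At $(n,0)$, both functions equal
\[
D_n^1(n-1,1)+\ep(\xi_n+\beta_n-\ep Y_n)+\alpha_n(C_n-C_{n-1}).
\]
This is nonnegative, because \eqref{cons} and $s\tanh n\theta\ge s^2/\kappa\ge\ep$ give $\beta_n\ge s/(3C_n)\ge\ep/(3S_n)\ge\ep Y_n$. Lastly, with $N=n+2$,
\begin{multline*}
D_n^{123}(0,n)-D_N^{234}(1,n+1)=m_n^T+\tfrac s2\big(\eta_n+sX_N-S_{n+1}Y_N-\ep\big)\\
=(2-\omega_n)m_n^T+\frac{s^2}{S_N}\Big(S_{n+1}(\kappa\psi_N+s\eta_N)-\ep C_{n+1}-\frac{\kappa m_n^L}{2s}\Big),
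\end{multline*}
where \eqref{eta} is used in the second line. By \eqref{four} and \eqref{interp}, $D_N^{234}(1,n+1)\ge0$ and $\kappa m_n^L/(2s)\le\ep/4$. Let $t=\tanh((n+1)\theta)\ge s/\kappa$. By \eqref{cons}, $\kappa\psi_N+s\eta_N\ge t(\kappa-r\eta_N)\ge t(\kappa-\frac13)$, and
\[
t^2\big(\kappa-\tfrac13\big)\ge\ep\Big(1+\frac1\kappa\Big)\Big(1-\frac1{3\kappa}\Big)\ge\ep\Big(1+\frac1{3\kappa}\Big).
\]
Hence $S_{n+1}(\kappa\psi_N+s\eta_N)-\ep C_{n+1}\ge\ep C_{n+1}/(3\kappa)\ge\ep/3$, and $D_n^{123}(0,n)\ge0$.

All sixteen moves have been considered.
\end{proof}

\section{The comb adversary}\label{sec4}

The comb adversary always chooses the set of ranks $\{1,3\}$ or $\{2,4\}$ with probability $1/2$ each. It is balanced, so the regret $R_{\rm comb}(\delta)$ that it causes from $x=0$ does not depend on the player. This regret was analyzed in \cite{GPS}. We compute it again in a form that can be compared with $R(\delta)$.

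Under the comb adversary, the state keeps the form $n=2j$, $a=c\le j$. Consider on these states a function $x_1+(A_jC_a-S_a)/(2s)$, with $(A_j)$ bounded. It satisfies the one-step equation for the comb payoff at every state with $a<j$. At $a=j$, the move $13$ leads to the state with $n=2j+2$ and $a=j$, and the equation holds if and only if the quantity
\[
\mu_j=A_jC_{j+1}-S_{j+1}-A_{j+1}C_j+S_j
\]
is zero. Now $S_{j+1}-S_j=(\ep/s)(C_j+C_{j+1})$, so that for any bounded sequence,
\begin{equation}\label{tele}
\frac{A_i}{C_i}=\sum_{j\ge i}\Big(\frac\ep s\Big(\frac1{C_j}+\frac1{C_{j+1}}\Big)+\frac{\mu_j}{C_jC_{j+1}}\Big).
\end{equation}
Conversely, \eqref{tele} with $\mu_j=0$ defines a bounded solution. For this solution, $R_{\rm comb}=A_0/(2s)$ by the argument of Theorem~\ref{main}. On the other hand, for $A_j=X_{2j}+Y_{2j}$ one has $R=A_0/(2s)$, and \eqref{emg} gives $2C_j\mu_j=m_{2j}^T+m_{2j}^L$.

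\begin{theorem}\label{comb}
(i) For every $\delta\in(0,1)$,
\[
R_{\rm comb}(\delta)=\frac1{2(1+\kappa)}\sum_{j\in\Z}\frac1{C_j}\qquad\text{and}\qquad
R(\delta)-R_{\rm comb}(\delta)=\frac1{4s}\sum_{j\ge0}\frac{m_{2j}^T+m_{2j}^L}{C_j^2\,C_{j+1}}>0 .
\]

(ii) There are constants $0<c_1<c_2$ such that, for small $\delta$, both
\[
R(\delta)-R_{\rm comb}(\delta)\qquad\text{and}\qquad R(\delta)-\frac\pi{4\sqrt{2\delta}}\Big(1-\frac{11}{12}\,\delta\Big)
\]
lie between $c_1\delta^{7/8}$ and $c_2\delta^{7/8}$.
\end{theorem}

\begin{proof}
Part (i) follows from \eqref{tele} and Proposition~\ref{series}. By Poisson summation, $\sum_{j\in\Z}1/C_j=(\pi/\theta)\sum_{j\in\Z}1/\cosh(\pi^2j/\theta)$. Since $\theta=\sqrt{2\delta}\,(1+\frac5{12}\delta+O(\delta^2))$,
\[
R_{\rm comb}(\delta)=\frac\pi{4\sqrt{2\delta}}\Big(1-\frac{11}{12}\,\delta\Big)+O(\delta^{3/2}).
\]
Moreover $r^{3j+1}\le1/(C_j^2C_{j+1})\le8r^{3j}$. So (ii) amounts to proving that the sum $\sum_jr^{3j}(m_{2j}^T+m_{2j}^L)$ has order $\theta^{11/4}$. By \eqref{four}, $m_{2j}^L=O(\theta^3/(2j+1))$, and these terms contribute only $O(\theta^3\log(1/\theta))$. It remains to estimate $\Sigma=\sum_jr^{3j}m_{2j}^T$. Note that $M\sim\theta^3/3$, and assume that $\theta$ is small enough for $r^4\ge2/3$.

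We start with the lower bound. By \eqref{gd} and \eqref{eg}, $0\le d_n\le\frac s2(\eta_{n+1}-\eta_n)$. Let $i$ be the least integer with $r^{4i}\le\theta/2$. By \eqref{cons}, $\sum_{n\ge2i}d_n\le s\theta/6$, so that
\[
\sum_{i\le j<i+1/\theta}m_{2j}^T\ \ge\ \frac M\theta-\frac{s\theta}6\ \sim\ \frac{\theta^2}6 .
\]
In this range $r^{3j}$ has order $\theta^{3/4}$. Thus $\Sigma$ is at least a constant times $\theta^{11/4}$.

For the upper bound, set $b_n=\frac1{12}\theta^2r^{2n}\tanh n\theta$ and $u_n=d_n-\min(M,b_n)$. If $m_n^T=0$, then $u_n\ge0$. Otherwise, by \eqref{d} and \eqref{gd},
\[
d_n\ge\frac{S_n}{S_{n+2}}\,d_{n+1}+\frac13\theta^3r^{2n}.
\]
We have $1-S_n/S_{n+2}\le2\theta\coth((n+2)\theta)$ and $1-r^2\le2\theta$. Hence $(1-S_n/S_{n+2})\,b_{n+1}$ and $b_n-b_{n+1}$ are both at most $\frac16\theta^3r^{2n}$, and $u_n\ge(S_n/S_{n+2})\,u_{n+1}$. In all cases $u_n\ge\min(0,u_{n+1})$. Since $u_n\to0$ by \eqref{tail}, all the $u_n$ are nonnegative.

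It follows that $m_n^T=0$ whenever $b_n\ge M$. So there is a constant $K$, independent of $\theta$, such that $m_n^T=0$ whenever $n\ge K$ and $r^{2n}\ge K\theta$. Bounding the other terms by $M$, we obtain
\[
\Sigma\le M\Big(K+\sum_{j:\ r^{4j}<K\theta}r^{3j}\Big)\le M\Big(K+\frac{(K\theta)^{3/4}}{1-r^3}\Big)=O(\theta^{11/4}).\qedhere
\]
\end{proof}

\begin{remark}
For fixed $n\ge K$, the proof shows that the adversary of Theorem~\ref{main} splits the experts into two pairs at $T_n$ when $\delta$ is small. For $\delta\ge1-\sqrt3/2$, or for fixed $\delta$ and $n\ge n_0$, it splits them into three groups. This accounts for the dependence on $\delta$ and on the values of the gains that was observed numerically in \cite{GPS}.
\end{remark}

\end{document}
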